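\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Tors}{\mathrm{Tors}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct proof of the invariance of Seifert triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cimasoni and Turaev on the invariance of Seifert triples of links in quasi-cylinders. It relies on general position and Poincar\'e duality, and bypasses the tube-equivalence of Seifert surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a direct proof of the main theorem of Cimasoni and Turaev \cite[Theorem 2.3]{CT}, on which their Alexander module, Alexander-Conway polynomial and signatures are based. The theorem says that any two Seifert surfaces $F,F'$ for a link in a quasi-cylinder $M$ with $H_2(M)=0$ have equivalent Seifert triples. When $M$ is a ball, this is the classical S-equivalence of Seifert matrices.

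In \cite{CT}, the theorem is deduced from a quoted result \cite{Kaw}: the surfaces $F$ and $F'$ are tube-equivalent, that is, related by isotopies and by adding and removing tubes. That result is usually proved in one of three ways. One can join $F$ to $F'$ by a 3-manifold in $M\times[0,1]$ and rearrange the critical points of a Morse function on it \cite[Lemma 3.1]{GT}. One can move $F$ to $F'$ across a sequence of regions of $M$, each of which is then triangulated or decomposed into handles; see \cite[Theorem 8.2]{Lick}, \cite{HQ}, and the recent paper \cite{FHMQZ}, which lists further references. In $S^3$, one can also use Reidemeister's theorem and Seifert's algorithm \cite{BFK}.

We need none of these tools, because a weaker geometric statement is enough. Cut $F$ into a disc by arcs. Tubing $F'$ along these arcs and one auxiliary arc, and then compressing along the disc, we turn $F'$ into the disjoint union of $F$ and a closed surface. We make no attempt to remove the closed surface by surgeries: Poincar\'e duality shows that it only enlarges the Seifert triple. Thus no 3-manifold has to be decomposed, and no surgeries have to be reordered to keep the surfaces connected. The individual moves are classical, and related work is indicated where they are used. As far as we know, their combination is new.

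Section \ref{section:triples} contains the definitions. In Section \ref{section:operations} we determine the effect of tubes and of closed components on Seifert triples. In Section \ref{section:invariance} we compare two Seifert surfaces and prove the theorem.

Manifolds are smooth, and corners are rounded without comment. Surfaces are compact and oriented, may be disconnected, and lie in the interior of the ambient 3-manifold. Isotopies are ambient and fix the boundary of that manifold. The letter $R$ denotes an arbitrary commutative ring with unity. Homology is integral unless coefficients are shown.

\section{Seifert triples}\label{section:triples}

The notions recalled in this section come from \cite{CT}.

\subsection{Linking numbers}
A {\em quasi-cylinder\/} over $R$ is a connected oriented 3-manifold $M$ with $\partial M\neq\emptyset$, together with a submodule $V\subset H_1(\partial M;R)$ which the inclusion maps isomorphically onto $H_1(M;R)$. We fix such a pair $(M,V)$ and write $d_V\colon H_1(M;R)\to V$ for the inverse isomorphism. The manifold $M$ need not be compact.

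Let $x,y$ be disjoint 1-cycles over $R$ in $\Int(M)$. Choose a cycle $v$ on $\partial M$ representing $d_V([y])$ and a 2-chain $Y$ with $\partial Y=y-v$, and put
$$
lk_V(x,y)=x\cdot Y\in R.
$$
Two choices of $Y$ differ by the sum of a chain in $\partial M$ and a 2-cycle. The chain misses $x$. The 2-cycle has zero intersection number with $x$, since it can be pushed into $\Int(M)$ while $x$ is homologous to a cycle on $\partial M$. So $lk_V$ is well defined. Besides bilinearity, we use only the following property: for a 2-chain $Z$ in $\Int(M)$,
\begin{equation}\tag{1.a}\label{eq:lk}
lk_V(x,\partial Z)=x\cdot Z\qquad\text{and}\qquad lk_V(\partial Z,y)=\pm Z\cdot y.
\end{equation}
The first formula is the definition with $v=0$. The second holds because $\partial Z\cdot Y=\pm Z\cdot\partial Y$ and $Z$ misses $v$. In particular, $lk_V(x,y)$ depends only on the homology class of each cycle in the complement of the other.

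\subsection{Enlargements}
A {\em Seifert triple\/} $(H,\vartheta,d)$ consists of a free $R$-module $H$ of finite rank, a bilinear form $\vartheta\colon H\times H\to R$, and a homomorphism $d\colon H\to V$. An {\em elementary enlargement\/} extends $\vartheta$ and $d$ to $H\oplus Ra\oplus Rb$ in such a way that
$$
d(b)=0,\qquad \vartheta(b,H\oplus Rb)=\vartheta(H\oplus Rb,b)=0,
$$
and the pair $(\vartheta(a,b),\vartheta(b,a))$ is $(1,0)$ or $(0,1)$. By an {\em enlargement\/} we mean the result of finitely many elementary enlargements and isomorphisms. {\em Equivalence\/} of Seifert triples is the equivalence relation generated by enlargements.

\subsection{The triple of a surface}
For a 1-cycle $x$ on a surface $G\subset\Int(M)$, let $x^+$ and $x^-$ be its push-offs to the positive and negative sides of $G$. By \eqref{eq:lk}, the formula
$$
\vartheta(x,y)=lk_V(x^+,y)=lk_V(x^+,y^-)=lk_V(x,y^-)
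$$
defines a bilinear form on $H_1(G;R)$. Let $d$ be the inclusion homomorphism $H_1(G;R)\to H_1(M;R)$ followed by $d_V$. This gives a Seifert triple
$$
T(G)=(H_1(G;R),\vartheta,d).
$$
An isotopy of $M$ preserves $lk_V$ and $d_V$, and hence the isomorphism class of $T(G)$. A {\em Seifert surface\/} for an oriented link $L$ is a connected surface with oriented boundary $L$.

\section{Two operations on surfaces}\label{section:operations}

\subsection{A criterion}
Both operations will be handled by the next lemma, in which $\cdot_G$ is the intersection form of $G$.

\begin{lemma}\label{lemma:criterion}
Suppose that $H_1(G;R)=H\oplus\bigoplus_{i=1}^g(Ra_i\oplus Rb_i)$, where $H$ is free and
$$
H\cdot_G b_i=0,\qquad b_j\cdot_G b_i=0,\qquad a_j\cdot_G b_i=\delta_{ij}
$$
for all $i,j$. Suppose also that for each $i$, one of the cycles $b_i^+,b_i^-$ bounds a 2-chain over $R$ in $\Int(M)\setminus G$. Then $T(G)$ is an enlargement of its restriction to $H$.
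\end{lemma}
\begin{proof}
Let one push-off of $b_i$ bound a chain $Z$ missing $G$. Then $d(b_i)=0$. The other push-off bounds $Z\pm(b_i\times[-1,1])$, and the intersection number of this chain with a cycle $x$ on $G$ is $\pm x\cdot_G b_i$. By \eqref{eq:lk}, one of the two linear forms
$$
x\mapsto\vartheta(b_i,x)=lk_V(b_i^+,x),\qquad x\mapsto\vartheta(x,b_i)=lk_V(x,b_i^-)
$$
is zero, and the other is $x\mapsto\pm x\cdot_G b_i$. Replacing $a_i$ by $-a_i$ if necessary, we make the latter equal to $1$ on $a_i$. Adjoining the pairs $a_i,b_i$ to $H$ one at a time is now a sequence of elementary enlargements.
\end{proof}

\subsection{Tubes}
Let $D^2\times[0,1]\subset\Int(M)$ be a solid cylinder meeting a surface $G$ exactly in its two {\em feet\/} $D^2\times\{0,1\}\subset\Int(G)$, and lying on the positive side of $G$ at both feet or on the negative side at both. To {\em add a tube\/} to $G$ is to replace the feet by $\partial D^2\times[0,1]$. The following computation is classical for connected surfaces.

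\begin{lemma}\label{lemma:tube}
Let $G$ be a surface whose boundary lies in a single component, and let $G'$ be obtained from $G$ by adding tubes. Then $T(G')$ is an enlargement of $T(G)$.
\end{lemma}
\begin{proof}
Adding a tube preserves the hypothesis, so we may assume that there is only one tube. Represent a basis of $H_1(G;R)$ by curves avoiding the feet. These curves have the same push-offs from $G'$ as from $G$.

If the feet lie on different components, then one of these components is closed, and the tube forms their connected sum. Our curves then represent a basis of $H_1(G';R)$, so $T(G')\cong T(G)$.

Otherwise $G'$ is, as an abstract surface, the connected sum of $G$ and a torus. Our curves are completed to a basis of $H_1(G';R)$ by a curve $a$ running once along the tube and a meridian $b$ of the tube. They miss $b$, and $b$ pushed into the solid cylinder bounds a disc missing $G'$. Lemma \ref{lemma:criterion} applies.
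\end{proof}

\subsection{Closed components}
We use the ``half lives, half dies'' consequence of Poincar\'e duality (see e.g.\ \cite[Chapter 8]{Lick}): if a compact oriented 3-manifold $W$ has connected boundary $S$ of genus $g$, then the kernel of $H_1(S;\Qq)\to H_1(W;\Qq)$ has dimension $g$. The intersection form of $S$ vanishes on this kernel, since two bounding chains in $W$ intersect in a 1-chain. The application of these facts to the Seifert form of a closed surface in $S^3$ is well known; see e.g.\ \cite[Lemma 5.2]{AFMW}.

\begin{lemma}\label{lemma:closed}
Let $F$ be a surface, and let $C$ be a closed surface each of whose components bounds a compact 3-manifold in $\Int(M)\setminus F$. Then $T(F\sqcup C)$ is an enlargement of $T(F)$.
\end{lemma}
\begin{proof}
We argue by induction on the number of components of $C$. Choose a component $S$ whose bounded manifold $W$ contains as few components of $C$ as possible. The manifold $M'=M\setminus\Int(W)$ is connected, since $M$ and $S$ are, and it contains $\partial M$. A component of $C$ in $\Int(W)$ would therefore bound a manifold missing $M'$, contrary to the choice of $S$. So $\Int(W)$ misses $F\sqcup C$.

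Let $g$ be the genus of $S$. The kernel $K$ of $H_1(S)\to H_1(W;\Qq)$ is an isotropic direct summand of rank $g$. As the intersection form of $S$ is unimodular, a basis $b_1,\dots,b_g$ of $K$ is completed to a basis of $H_1(S)$ by classes $a_1,\dots,a_g$ with $a_j\cdot_S b_i=\delta_{ij}$.

The $b_i$ map to torsion elements of $H_1(W)$, and we claim that they vanish in $H_1(W;R)$. Since $(M,V)$ is a quasi-cylinder and $M'\supset\partial M$, the map $H_1(M';R)\to H_1(M;R)$ is onto. As $M'$ is connected, we get $H_1(W,S;R)=H_1(M,M';R)=0$, and hence $H_1(W,S)\otimes R=0$. But $H_1(W,S)\cong H^2(W)$ has a direct summand isomorphic to $\Tors H_1(W)$. Thus $\Tors H_1(W)\otimes R=0$, which proves the claim.

It follows that the push-off of each $b_i$ into $\Int(W)$ bounds there over $R$. By Lemma \ref{lemma:criterion}, the triple $T(F\sqcup C)$ is an enlargement of $T(F\sqcup(C\setminus S))$, and the induction hypothesis applies to $C\setminus S$.
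\end{proof}

\section{Invariance}\label{section:invariance}

\subsection{Building one Seifert surface inside another}
We make $F'$ contain first a collar of the boundary of $F$, then the bands of $F$, and finally the remaining disc. The intersections that stand in the way are removed by two standard moves: tubing between consecutive points of opposite signs on an arc, and compressing along an innermost circle in a disc.

\begin{prop}\label{prop:build}
Suppose that $H_2(M)=0$, and let $F,F'$ be Seifert surfaces for a non-empty link $L$. After an isotopy of $F'$, there are a closed surface $C$ and a surface $G$ such that
\begin{enumerate}
\item[(i)] each component of $C$ bounds a compact 3-manifold in $\Int(M)\setminus F$;
\item[(ii)] $G$ is obtained by adding tubes to $F'$, and also by adding tubes to $F\sqcup C$.
\end{enumerate}
\end{prop}
\begin{proof}
The 2-cycle $F-F'$ is a boundary, so that
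\begin{equation}\tag{3.a}\label{eq:same}
z\cdot F=z\cdot F'\quad\text{for every integral 1-cycle $z$ in $M\setminus L$.}
\end{equation}

{\em Step 1: the collar.\/} Let $L_1,\dots,L_m$ be the components of $L$. By \eqref{eq:same}, a longitude of $L_i$ missing $F$ has zero intersection number with $F'$. Hence $F$ and $F'$ induce the same framing of $L$. After an isotopy of $F'$, both surfaces meet a tubular neighborhood $L\times D^2$ in the product of $L$ with the same radius.

Since $F$ is connected and has non-empty boundary, $M\setminus F$ is connected. For each $i$, choose an arc $\gamma_i$ from $L_i$ to a fixed point of $\partial M$, meeting $F$ only at its initial point and meeting $L\times D^2$ in a single radius. Rotate the discs of $L_i\times D^2$ through an angle which decreases from $2\pi$ near the center to $0$ near the boundary. Applied to $F'$, this isotopy changes $\Int(\gamma_i)\cdot F'$ by $\pm1$, and leaves $F'$ unchanged near $L$ and outside $L_i\times D^2$. Using such rotations and their inverses, we arrange that
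\begin{equation}\tag{3.b}\label{eq:gamma}
\Int(\gamma_i)\cdot F'=0\quad\text{for } i=1,\dots,m.
\end{equation}

Let $A$ be a closed collar of $L$ in $F$, so narrow that $F'$ coincides with $F$ in a neighborhood of $A$ in $M$. Let $P$ be the closure of $F\setminus A$. Keeping $A$ fixed, bend $F'$ along $\partial P$ towards the positive side of $F$, and make it transverse to $\Int(P)$ and to the $\Int(\gamma_i)$. For a suitable thin bicollar $P\times[-1,1]$ of $P=P\times0$, disjoint from the $\gamma_i$, we then have
\begin{equation}\tag{3.c}\label{eq:form}
F'\cap(P\times[-1,1])=(\partial P\times[0,1])\cup(c\times[-1,1]),
\end{equation}
where $c$ is a finite union of disjoint circles in $\Int(P)$. Below, $0<\eps<1$, and after each modification of the surface we shrink the bicollar to a thickness less than $\eps$ and rescale it.

{\em Step 2: the bands.\/} Choose disjoint properly embedded arcs $\alpha_1,\dots,\alpha_n$ in $P$, transverse to $c$, which cut $P$ into a disc. We claim that $\Int(\alpha_j)\cdot F'=0$. By \eqref{eq:form}, this number equals $(\alpha_j\times\{-1\})\cdot F'$. Prolong each end of $\alpha_j\times\{-1\}$ along the negative side of $A$ to the beginning of the appropriate $\gamma_i$, avoiding $F\cup F'$, and then along $\gamma_i$ to $\partial M$. This produces a loop missing $F$, so the claim follows from \eqref{eq:same} and \eqref{eq:gamma}.

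Suppose that the surface meets the interior of one of the disjoint arcs $\gamma_1,\alpha_1,\dots,\alpha_n$. The signs of the intersection points on this arc add up to zero, so two consecutive points have opposite signs. The subarc between them approaches the surface from the same side at both ends. Add a thin tube along it. For a subarc of $\alpha_j$, we use the solid cylinder $\beta\times[-\eps,\eps]$, where $\beta\subset P$ is a thin band around the subarc; this preserves \eqref{eq:form}, with a new $c$. The tube removes two intersection points and creates none. Repeating this, we make the surface miss the interiors of all these arcs.

Now thicken the $\alpha_j$ to disjoint bands $\beta_j\subset P\setminus c$. The solid cylinder $\beta_j\times[0,\eps]$ meets the surface exactly in two feet on the wall $\partial P\times[0,1]$. At both feet it lies on the side facing $P$, which continues the negative side of $A$. Add the corresponding $n$ tubes, and call the result $G$. Let $D$ be the disc obtained from $P$ by removing the bands. Then $G$ contains $A\cup\bigcup_j\beta_j=F\setminus\Int(D)$, and
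$$
G\cap(D\times[-1,1])=(\partial D\times[0,1])\cup(c\times[-1,1]).
$$

{\em Step 3: the disc.\/} If $c\neq\emptyset$, an innermost circle of $c$ bounds a disc $\Delta\subset\Int(D)$. Replace $\partial\Delta\times[-\eps,\eps]$ by $\Delta\times\{-\eps,\eps\}$. This removes one circle from $c$. Once $c$ is empty, replace $\partial D\times[0,\eps]$ by $D\times\{0,\eps\}$. Each of these replacements is the inverse of adding a tube. The resulting surface contains $F$ and has boundary $L$, so it is of the form $F\sqcup C$ with $C$ closed. (The orientation of the component $F$ is the original one, since it is so on $A$.) This proves (ii).

As $H_2(M)=0$, each component $S$ of $C$ bounds a compact 3-manifold $W\subset\Int(M)$. Step 3 took place away from $\gamma_1$, so the connected set $F\cup\gamma_1$ misses $S$. It also meets $\partial M$, and therefore misses $W$. This proves (i).
\end{proof}

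The closest statement known to us is due to Inoue \cite[Theorem 1.2]{Ino}. He relates two Seifert surfaces in $S^3$ by surgery along disjoint surfaces, followed by the deletion of closed components. His proof takes tube-equivalence as its starting point.

\subsection{The triple of a link}
We can now prove \cite[Theorem 2.3]{CT}.

\begin{thm}\label{thm:main}
Let $(M,V)$ be a quasi-cylinder over $R$ with $H_2(M)=0$, and let $L\subset M$ be a link with $[L]=0$ in $H_1(M)$. For any Seifert surfaces $F,F'$ for $L$, the triples $T(F)$ and $T(F')$ have a common enlargement. In particular, the equivalence class of $T(F)$ is independent of $F$ and is an isotopy invariant of $L$.
\end{thm}
\begin{proof}
We may assume that $L\neq\emptyset$. Indeed, two closed connected surfaces share a small oriented disc after an isotopy of one of them, and removing its interior changes neither triple.

Take $C$ and $G$ as in Proposition \ref{prop:build}. By Lemma \ref{lemma:tube}, the triple $T(G)$ is an enlargement of both $T(F')$ and $T(F\sqcup C)$. By Lemma \ref{lemma:closed}, the latter is an enlargement of $T(F)$. Finally, an isotopy taking $L$ to another link takes $F$ to a Seifert surface for that link with an isomorphic triple.
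\end{proof}

\subsection{Remark}
The invariant is defined for every $L$ with $[L]=0$ because such a link has a Seifert surface. We recall the classical argument, which plays no part in the comparison above. Let $U$ be a tubular neighborhood of $L\neq\emptyset$ and $X=\Int(M)\setminus\Int(U)$. A 2-chain bounded by $L$ gives a class in $H_2(X,\partial U)\cong H^1_c(X)$, represented by a smooth map $X\to S^1$ which is constant outside a compact set. The map has degree one on the meridians, so we may assume that it fibers each torus of $\partial U$ by longitudes. A regular fiber then extends across $U$ to a surface with boundary $L$. Both sides of a component with non-empty boundary face the same complementary region. If the surface is disconnected, this region also touches another component, so a tube can be added to join the two. Repeating this makes the surface connected.

\begin{thebibliography}{99}

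\bibitem{AFMW}
M. Aka, P. Feller, A. B. Miller and A. Wieser, {\em Seifert surfaces in the four-ball and composition of binary quadratic forms}, arXiv:2311.17746.

\bibitem{BFK}
D. Bar-Natan, J. Fulman and L. H. Kauffman, {\em An elementary proof that all spanning surfaces of a link are tube-equivalent}, J. Knot Theory Ramifications {\bf 7} (1998), 873--879.

\bibitem{CT}
D. Cimasoni and V. Turaev, {\em A generalization of several classical invariants of links}, Osaka J. Math. {\bf 44} (2007), 531--561; arXiv:math/0605529.

\bibitem{FHMQZ}
S. Friedl, T. Hirsch, C. McDonald, J. P. Quintanilha and D. Zach, {\em Cobordism-equivalence for codimension-one submanifolds}, arXiv:2605.04795.

\bibitem{GT}
S. Garoufalidis and P. Teichner, {\em On knots with trivial Alexander polynomial}, J. Differential Geom. {\bf 67} (2004), 167--193; arXiv:math/0206023.

\bibitem{HQ}
G. Herrmann and J. P. Quintanilha, {\em The complex of hypersurfaces in a homology class}, arXiv:2007.00522.

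\bibitem{Ino}
A. Inoue, {\em Alteration of Seifert surfaces}, arXiv:2308.00974.

\bibitem{Kaw}
A. Kawauchi, {\em A survey of knot theory}, Birkh\"auser, Basel, 1996.

\bibitem{Lick}
W. B. R. Lickorish, {\em An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, New York, 1997.

\end{thebibliography}

\end{document}
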